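\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ins}{\,\lrcorner\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}
\newtheorem{step}{Step}

\begin{document}

\title[An elementary proof of Hein's Liouville theorem]{An elementary proof of Hein's Liouville theorem \\ on product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a closed Calabi-Yau manifold. Hein proved that a Ricci-flat K\"ahler metric on $\C^m\times Y$ that is uniformly equivalent to a product metric becomes a product after an automorphism. We give a short proof in which the splitting comes from the Poincar\'e inequality on $Y$ and one integration by parts. It uses no blow-down, no heat kernel or mean value theorem for nonnegative Ricci curvature, and no existence theorem for the Monge-Amp\`ere equation.
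\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This note gives an elementary proof of the following result of Hein \cite{Hein}. Manifolds are connected, and $\omega_{\C^m}=\frac i2\sum dz^j\wedge d\bar z^j$.

\begin{mtheorem}\label{main}
Suppose that $(Y,\omega_0)$ is a closed K\"ahler manifold of complex dimension $n$ with $c_1(Y)=0$ in $H^2(Y,\R)$, and that $\omega$ is a Ricci-flat K\"ahler form on $X=\C^m\times Y$ satisfying
\begin{equation}\label{e:equiv}
C^{-1}(\omega_{\C^m}+\omega_0)\leq\omega\leq C(\omega_{\C^m}+\omega_0)
\end{equation}
for a constant $C\geq1$. Then the following hold.

{\rm (1)} Exactly one Ricci-flat K\"ahler form $\omega_Y$ on $Y$ makes $\omega-(\omega_{\C^m}+\omega_Y)$ $d$-exact. For this form, the ratio of $\omega^{m+n}$ to $\omega_{\C^m}^m\wedge\omega_Y^n$ is constant.

{\rm (2)} Exactly one complex linear map $\ell:\C^m\to H^{0,1}(Y)$ makes $T_\ell^*\omega-(\omega_{\C^m}+\omega_Y)$ $i\partial\bar\partial$-exact, where $T_\ell$ is given by \eqref{e:T}.

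{\rm (3)} For this map, $T_\ell^*\omega=S^*\omega_{\C^m}+\omega_Y$ with $S\in{\rm GL}(m,\C)$.
\end{mtheorem}

We recall the meaning of $T_\ell$. Since $\omega_Y$ is Ricci-flat, each class in $H^{0,1}(Y)$ has a unique parallel representative $\xi$ \cite[Thm 6.11]{Ball}, with which we identify it. The equation $\xi^\sharp\ins\omega_Y=\xi$ defines a parallel $(1,0)$-vector field $\xi^\sharp$. Writing $\exp(V)$ for the time-$1$ flow of $V+\bar V$, we set
\begin{equation}\label{e:T}
T_\ell(z,y)=(z,\exp(\ell(z)^\sharp)(y)).
\end{equation}
Parallel $(1,0)$-fields are holomorphic, and they commute with each other and with their conjugates. So $T_\ell$ is a biholomorphism that preserves each fiber $Y_z=\{z\}\times Y$, fixes $Y_0$ pointwise, and satisfies
\begin{equation}\label{e:dT}
(T_\ell)_*\partial_{z^j}=\partial_{z^j}+\ell(e_j)^\sharp,
\end{equation}
where $e_1,\dots,e_m$ is the standard basis of $\C^m$.

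The case $n=0$ is due to Riebesehl and Schulz \cite{RS} and follows from Calabi's third order computation \cite{Cal2,Yau}. For general $Y$, Hein reduces to that case by passing to the tangent cone at infinity. His argument needs estimates for K\"ahler potentials, regularity theory for weak solutions, and heat kernel bounds. A simpler proof was found by Li, Li and Zhang \cite{LLZ}. It rests on a theorem of P.~Li \cite[Lemma B]{Li}: on a complete manifold with ${\rm Ric}\geq0$, the averages of a bounded subharmonic function over large balls tend to its supremum. They extend this theorem to matrix valued functions and to continuous functions of such matrices, apply it to $(g^{j\bar k})=(\langle dz^j,dz^k\rangle_\omega)$, and compare geodesic balls with cylinders. Both proofs use Yau's theorem \cite{Yau} to produce $\omega_Y$.

Our proof needs none of these global tools. It works with the single function
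$$f=|dz^1\wedge\dots\wedge dz^m|_\omega^2,$$
which is bounded and subharmonic and has the same mean $a$ on every fiber. For $b>a$, the subharmonic function $(f-b)^+$ therefore vanishes on a fixed proportion of each fiber, so it obeys a Poincar\'e inequality with no mean subtracted. This is incompatible with subexponential growth unless $(f-b)^+=0$. Hence $f\equiv a$, the form $dz^1\wedge\dots\wedge dz^m$ is parallel, and the metric splits. What remains is the classical case $n=0$.

Several ingredients are borrowed. Applying the Bochner formula to the forms $dz^j$ is an idea from \cite{Hein}. The function $f=\det(g^{j\bar k})$ and the constancy of its fiber means appear in \cite{LLZ}. Truncations and exponential weights are standard devices of De Giorgi \cite{DG} and Agmon \cite{Ag}, and using the spectral gap of the cross-section is familiar on product cylinders; see for example \cite[Lemma 8.2]{Moch}. The new point is that the fiber means give the superlevel sets of $f$ a spectral gap, and that this alone splits $\omega$.

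Section \ref{s:outline} lists the steps, and Section \ref{s:proofs} proves them, including the case $n=0$.

\section{Outline}\label{s:outline}

\begin{step}
The volume form of $\omega$ does not depend on $z$. It follows that $f$ is the density of $\omega^n|_{Y_z}$ with respect to a fixed volume form on $Y$, so its fiber means all agree.
\end{step}

\begin{step}
A bounded nonnegative subharmonic function on $X$ whose fiber means all agree is constant. This is the main step.
\end{step}

\begin{step}
Since $f$ is constant, the fibers are Ricci-flat and their tangent spaces form a parallel distribution. Its orthogonal complement determines $\ell$, and $T_\ell^*\omega$ is a product.
\end{step}

\begin{step}
The $\C^m$ factor of this product has constant coefficients, by the case $n=0$. The uniqueness statements are then read off on the fiber $Y_0$.
\end{step}

\section{Proofs}\label{s:proofs}

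We use product coordinates $w=(z,y)$ and write $\omega=ig_{p\bar q}\,dw^p\wedge d\bar w^q$. The indices $j,k,l$ refer to $\C^m$, the indices $\alpha,\beta$ to $Y$, and $p,q$ to all directions. Unless we say otherwise, norms, integrals, $\nabla$ and $\Delta={\rm tr}\,\nabla^2$ belong to $\omega$. The letter $K$ denotes a positive constant depending only on $\omega$ and $\omega_0$, which may change from line to line. We use the Bochner formula in the following form.

\begin{lemma}\label{l:bochner}
Let $\tau$ be a tensor field with only unbarred indices on a Ricci-flat K\"ahler manifold. If $g^{p\bar q}\nabla_p\nabla_{\bar q}\tau=0$, in particular if $\tau$ is holomorphic, then $\Delta|\tau|^2=2|\nabla\tau|^2$.
\end{lemma}

\begin{proof}
The two terms of $\Delta\tau=g^{p\bar q}\nabla_p\nabla_{\bar q}\tau+g^{p\bar q}\nabla_{\bar q}\nabla_p\tau$ differ by the action of the Ricci tensor on $\tau$. So both vanish, and $\Delta|\tau|^2=2|\nabla\tau|^2+2\,{\rm Re}\langle\Delta\tau,\tau\rangle=2|\nabla\tau|^2$.
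\end{proof}

\subsection{The volume of the fibers}

Let $G=\det(g_{p\bar q})$. For fixed $y$, the function $\log G(\cdot,y)$ on $\C^m$ is pluriharmonic because ${\rm Ric}(\omega)=0$, and bounded by \eqref{e:equiv}. So $G$ is independent of $z$. Thus $\mu=n!\,G\prod_\alpha(i\,dy^\alpha\wedge d\bar y^\alpha)$ is a well-defined volume form on $Y$, and
\begin{equation}\label{e:MA}
\omega^{m+n}=c\,\omega_{\C^m}^m\wedge\mu
\end{equation}
for a constant $c>0$. Put $s=dz^1\wedge\dots\wedge dz^m$ and $f=|s|^2$. Jacobi's formula for the minors of an inverse matrix gives
\begin{equation}\label{e:jacobi}
f=\det(g^{j\bar k})=\det(g_{\alpha\bar\beta})/G,\qquad\text{that is,}\qquad \omega^n|_{Y_z}=f(z,\cdot)\,\mu.
\end{equation}
For a function $u$ on $X$, let $\underline u(z)$ be its $\mu$-mean over $Y_z$. By Stokes' theorem $\int_{Y_z}\omega^n$ does not depend on $z$, so $\underline f$ is a constant $a>0$. Moreover $f$ is bounded by \eqref{e:equiv}, and Lemma \ref{l:bochner} gives
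\begin{equation}\label{e:sub}
\Delta f=2|\nabla s|^2\geq0.
\end{equation}

\subsection{Subharmonic functions with constant fiber means}

The next proposition carries out Step 2.

\begin{proposition}\label{p:key}
Let $f\geq0$ be a bounded smooth function on $X$ with $\Delta f\geq0$ and $\underline f\equiv a$. Then $f\equiv a$.
\end{proposition}

\begin{proof}
Fix $b>a$ and let $v=\max\{f-b,0\}$. This function is bounded and locally Lipschitz, with $dv=\mathbf 1_{\{f>b\}}df$. Since $f\geq0$ has mean $a$, the set $\{v>0\}$ occupies at most the fraction $a/b$ of the $\mu$-measure of each fiber. Cauchy-Schwarz therefore gives $(\underline v)^2\leq\frac ab\,\underline{v^2}$. By the Poincar\'e inequality on $Y$, for the fixed metric $\omega_0$ and the fixed measure $\mu$, and by \eqref{e:equiv},
\begin{equation}\label{e:poincare}
\Bigl(1-\frac ab\Bigr)\int_{Y_z}v^2\,\mu\leq\int_{Y_z}(v-\underline v)^2\,\mu\leq K\int_{Y_z}|dv|^2\,\mu.
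\end{equation}

Now let $\chi$ be a compactly supported Lipschitz function on $\C^m$. Integrating by parts,
$$0\leq\int_X\chi^2v\,\Delta f=-\int_X\chi^2|dv|^2-2\int_X\chi v\,\langle d\chi,dv\rangle,$$
so that $\int_X\chi^2|dv|^2\leq4\int_X|d\chi|^2v^2$. Multiply \eqref{e:poincare} by $\chi(z)^2$ and integrate over $\C^m$, using \eqref{e:MA}. This yields
$$\Bigl(1-\frac ab\Bigr)\int_X\chi^2v^2\leq K\int_X|d\chi|^2v^2.$$
Choose $\chi=\max\{e^{-\varepsilon|z|}-\delta,0\}$ with $\varepsilon,\delta>0$. Then $|d\chi|\leq K\varepsilon e^{-\varepsilon|z|}$ by \eqref{e:equiv}, and letting $\delta\to0$ gives
$$\Bigl(1-\frac ab\Bigr)\int_Xe^{-2\varepsilon|z|}v^2\leq K\varepsilon^2\int_Xe^{-2\varepsilon|z|}v^2.$$
The integral is finite because $v$ is bounded, so taking $\varepsilon$ small forces $v=0$. As $b>a$ was arbitrary, $f\leq a$. Since $\underline f=a$, we conclude that $f\equiv a$.
\end{proof}

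\subsection{The splitting}

We now know that $f\equiv a$. By \eqref{e:sub}, $s$ is parallel. By \eqref{e:jacobi}, $\log\det(g_{\alpha\bar\beta})=\log a+\log G$ is pluriharmonic. Hence
\begin{equation}\label{e:omegaY}
\omega_Y:=\omega|_{Y_0}\quad\text{is Ricci-flat, and}\quad\omega_Y^n=a\mu.
\end{equation}

\begin{proposition}\label{p:split}
There is a complex linear map $\ell:\C^m\to H^{0,1}(Y)$ such that $T_\ell^*\omega=\omega_B+\omega_Y$, where $\omega_B$ is a Ricci-flat K\"ahler form on $\C^m$ uniformly equivalent to $\omega_{\C^m}$.
\end{proposition}

\begin{proof}
The vertical bundle $\mathcal V=\{V\in T^{1,0}X:V\ins s=0\}$ is parallel because $s$ is. So the orthogonal projection $P:T^{1,0}X\to\mathcal V$ is parallel, and in particular holomorphic. The vertical vector fields $V_j=-P\partial_{z^j}$ are then holomorphic, and they are bounded because $|V_j|\leq|\partial_{z^j}|$. For fixed $y$, the map $z\mapsto V_j(z,y)\in T^{1,0}_yY$ is entire and, by \eqref{e:equiv}, bounded. Hence it is constant, and $V_j$ is a holomorphic vector field on $Y$. Integrating Lemma \ref{l:bochner} over $(Y,\omega_Y)$ shows that $V_j$ is $\omega_Y$-parallel.

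Define $\ell$ by $\ell(e_j)=V_j\ins\omega_Y$. By \eqref{e:dT}, $T_\ell$ carries $\partial_{z^j}$ to $\partial_{z^j}-P\partial_{z^j}$, which is orthogonal to $\mathcal V$, and $T_\ell$ preserves $\mathcal V$. So the mixed coefficients $\tilde g_{j\bar\beta}$ and $\tilde g_{\alpha\bar k}$ of $T_\ell^*\omega$ vanish. The K\"ahler condition then gives
$$\partial_\alpha\tilde g_{j\bar k}=\partial_j\tilde g_{\alpha\bar k}=0,\qquad \partial_j\tilde g_{\alpha\bar\beta}=\partial_\alpha\tilde g_{j\bar\beta}=0,$$
together with the conjugate equations. Thus $T_\ell^*\omega$ is the sum of a K\"ahler form $\omega_B$ on $\C^m$ and a K\"ahler form on $Y$. The latter is $\omega_Y$ because $T_\ell$ fixes $Y_0$ pointwise, and $\omega_B$ is Ricci-flat because the product is. Finally, for $t\in\C^m$ the $\omega_B$-length of $\sum t^j\partial_{z^j}$ is the $\omega$-length of $\sum t^j(\partial_{z^j}+V_j)$. This is comparable to $|t|$ by \eqref{e:equiv} and the boundedness of the $V_j$.
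\end{proof}

\subsection{The flat factor and uniqueness}

The following is the theorem of \cite{RS}, which \cite{Hein} quotes. For completeness we include the standard proof; compare \cite[Thm 2.4]{HT}. It is Calabi's computation in the tensorial form of \cite{PSS}, localized as in \cite{SW}.

\begin{proposition}\label{p:flat}
A Ricci-flat K\"ahler form $\omega_B$ on $\C^m$ that is uniformly equivalent to $\omega_{\C^m}$ has constant coefficients.
\end{proposition}

\begin{proof}
In this proof all quantities refer to $\omega_B$, and all indices to $\C^m$. Regard the Christoffel symbols $\Gamma^l_{jk}=g^{l\bar q}\partial_jg_{k\bar q}$ as a tensor. Since $\nabla_{\bar q}\Gamma^l_{jk}=-R_{j\bar qk}{}^l$, the second Bianchi identity gives
$$g^{p\bar q}\nabla_p\nabla_{\bar q}\Gamma^l_{jk}=-\nabla_j(g^{p\bar q}R_{p\bar qk}{}^l)=0.$$
Also $\nabla dz^l=-\Gamma^l_{jk}\,dz^j\otimes dz^k$. So Lemma \ref{l:bochner} applies to $\Gamma$ and to each $dz^l$, and the bounded function $h=\sum_l|dz^l|^2$ satisfies the second of the relations
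$$\Delta|\Gamma|^2=2|\nabla\Gamma|^2,\qquad\Delta h\geq K^{-1}|\Gamma|^2.$$
On the ball $B_R=\{|z|<R\}$ let $\chi=1-|z|^2/R^2$. As $\Delta=2g^{j\bar k}\partial_j\partial_{\bar k}$ on functions, $|d\chi|^2+|\Delta\chi^2|\leq KR^{-2}$ there. Hence
$$\Delta(\chi^2|\Gamma|^2)\geq2\chi^2|\nabla\Gamma|^2-8\chi|d\chi||\Gamma||\nabla\Gamma|+|\Gamma|^2\Delta\chi^2\geq-KR^{-2}|\Gamma|^2.$$
So $\chi^2|\Gamma|^2+AR^{-2}h$ is subharmonic on $B_R$ for some constant $A$ independent of $R$. The maximum principle gives $\chi^2|\Gamma|^2\leq AR^{-2}\sup h$ on $B_R$. Letting $R\to\infty$, we get $\Gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inclusion $Y_0\subset X$ is a homotopy equivalence. So for a K\"ahler form $\omega'$ on $Y$, the form $\omega-(\omega_{\C^m}+\omega')$ is exact if and only if $\omega'$ is cohomologous to $\omega_Y=\omega|_{Y_0}$. A K\"ahler class on a closed manifold contains at most one Ricci-flat K\"ahler form \cite{Cal1}. Together with \eqref{e:MA} and \eqref{e:omegaY}, this proves (1).

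Propositions \ref{p:split} and \ref{p:flat} give $T_\ell^*\omega=S^*\omega_{\C^m}+\omega_Y$ for some $S\in{\rm GL}(m,\C)$. This is (3). It also gives existence in (2), because $S^*\omega_{\C^m}-\omega_{\C^m}=\frac i2\partial\bar\partial(|Sz|^2-|z|^2)$.

For uniqueness in (2), suppose that $T_{\ell'}^*\omega=\omega_{\C^m}+\omega_Y+i\partial\bar\partial\phi$. Contract with $\partial_{z^j}$ and pull back to $Y_0$. Since $T_{\ell'}$ fixes $Y_0$ pointwise, \eqref{e:dT} yields
$$(\partial_{z^j}\ins\omega)|_{Y_0}+\ell'(e_j)=i\bar\partial\bigl((\partial_{z^j}\phi)|_{Y_0}\bigr).$$
Thus $\ell'(e_j)$ is the Dolbeault class of $-(\partial_{z^j}\ins\omega)|_{Y_0}$, which depends only on $\omega$.
\end{proof}

\begin{rk}
For $m\geq2$ there are nonconstant bounded subharmonic functions on $\C^m$, so Proposition \ref{p:key} would be false without the condition on the fiber means. With that condition, its proof uses no curvature assumption on $\omega$. The hypothesis $c_1(Y)=0$ was not used either: the Ricci-flat metric on $Y$ is obtained in \eqref{e:omegaY} by restricting $\omega$ to a fiber.
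\end{rk}

\end{document}
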